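\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\off}{\operatorname{off}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\wall}{\phi^{\mathrm{Wall}}_{L=R}}
\newcommand{\comm}{\phi^{\mathrm{Wall}}_{\mathrm{Comm}}}

\begin{document}
\title{The Resolution Complexity of Wallace Tree Multiplier Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beame and Liew proved that degree two ring identities have regular resolution proofs of polynomial size for array, diagonal and Booth multipliers, and of size $n^{O(\log n)}$ for Wallace tree multipliers. We show that the optimal bound for Wallace trees is $n^{\Theta(\log\log n)}$. Every degree two identity has regular resolution proofs of size $n^{O(\log\log n)}$, and commutativity requires size $n^{\Omega(\log\log n)}$ even in general resolution.
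\end{abstract}

\section{Introduction}

Multiplication is a long-standing obstacle to automatic verification. Ordered decision diagrams need exponential size to represent it~\cite{bryant}, and SAT solvers stall at small bit-widths when asked to confirm even that a multiplier satisfies $xy=yx$. A run of a clause-learning (CDCL) solver on an unsatisfiable formula can be read as a resolution proof~\cite{bks}. The size of the shortest such proof therefore limits what any search heuristic can achieve.

Beame and Liew~\cite{bl} showed that short proofs often exist. They gave polynomial size regular resolution proofs of all degree two ring identities for $n$-bit array, diagonal and Booth multipliers. For the Wallace tree~\cite{wallace}, the standard multiplier of logarithmic depth, their proofs have size $n^{O(\log n)}$. This leaves the question of whether Wallace trees also admit polynomial size proofs.

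We answer this question and determine the exponent up to a constant factor. Every degree two identity on Wallace tree multipliers has regular resolution proofs of size $n^{O(\log\log n)}$ (Theorem~\ref{thm:upper}). On the other hand, every resolution proof of the commutativity of Wallace tree multipliers has size $n^{\Omega(\log\log n)}$ (Theorem~\ref{thm:lower}). Thus the existence of polynomial size proofs of commutativity depends on the multiplier architecture.

The proofs in~\cite{bl} scan a fixed \emph{critical strip} of about $\log n$ columns. A cut through a Wallace tree meets $O(\log n)$ rows, so they remember $O(\log^2n)$ bits. We use only $O(\log\log n)$ columns, and let the strip slide toward the low-order bits as rounding errors accumulate. For the lower bound we embed a perfect matching principle with $\Theta(\log\log n)$ edges, one per column, in such a way that keeping track of each edge costs a factor $n^{\Omega(1)}$ in proof size.

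\paragraph{Related work}
From~\cite{bl} we take the use of branching programs, the branching on the first disagreeing output bit, and the scan of the inputs from both ends. Singh, Liew, Vinyals and Ganesh~\cite{slvg} placed critical strips in a general framework and proved lower bounds for certain partially ordered resolution proofs. In the stronger cutting planes system, Liew et al.~\cite{lbden} gave proofs of length $O(n^2)$ for a large class of degree two identities.

The closest lower bound is due to Liew~\cite{liew}, who recently showed that associativity, an identity of degree three, requires resolution size $2^{\Omega((n/\log n)^{1/4})}$ for both array and Wallace tree multipliers. Like that work, we use sparse inputs and reduce from the perfect matching principle of Itsykson et al.~\cite{iss,ioss}. Our reduction must also exploit the wiring of the Wallace tree, since commutativity is easy for array multipliers. Its last step eliminates wide clauses by a random restriction, as in~\cite{bp}. We know of no earlier improvement of the $n^{O(\log n)}$ bound, and no earlier superpolynomial lower bound in general resolution for a degree two identity on a standard multiplier.

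\paragraph{Roadmap:}
Section~\ref{sec:prelim} states the two known results that we use. Section~\ref{sec:upper} describes the circuits and proves the upper bound. Section~\ref{sec:lower} proves the lower bound.

\section{Notation and Preliminaries}
\label{sec:prelim}

Logarithms are binary unless a base is shown, $\Lambda=3/2$, and $n$ is sufficiently large. We identify a bit-vector $\mathbf a$ with the integer $\sum_i a_i2^i$. A bit in \emph{column} $i$ has weight $2^i$. A circuit is encoded with one variable per wire and, for each gate, clauses on its inputs and output saying that it is computed correctly.

\begin{definition}
A \emph{degree two identity} $L=R$ is a pair of expressions that are equal as polynomials and are built from variables and nonnegative integer constants by $+$ and $\times$, with no product inside an operand of another product.

The formula $\wall(n)$ encodes circuits for $L$ and $R$. Variables and constants are $n$-bit vectors, products are computed by Wallace tree multipliers, and sums by ripple-carry or carry-lookahead adders, all without overflow. The formula also has gates $e_i=o_i^L\oplus o_i^R$ comparing the outputs, and the clause $\bigvee_i e_i$. For the identity $xy=yx$ we call it $\comm(n)$.
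\end{definition}

A \emph{resolution refutation} derives the empty clause using the rule that infers $C\vee D$ from $C\vee x$ and $D\vee\bar x$. Its \emph{size} is its number of clauses, and its \emph{width} is the largest number of literals in a clause. It is \emph{regular} if no path in it resolves on a variable twice. A branching program is \emph{read-once} if no path in it queries a variable twice.

\begin{proposition}[\cite{krajicek}; see also \cite{bl}]
\label{prop:bp}
If a read-once branching program of size $S$ maps every assignment to a clause of $\phi$ that it falsifies, then $\phi$ has a regular resolution refutation of size at most $S$.
\end{proposition}

For a graph $G$, the formula $\PM(G)$ has a variable $\zeta_e$ for each edge, and clauses saying that $\sum_{e\ni v}\zeta_e=1$ for each vertex $v$.

\begin{proposition}[\cite{iss,ioss}]
\label{prop:pm}
There is a constant $d$ such that for every sufficiently large $N$ there is a bipartite graph $G$, with sides of sizes $N+1$ and $N$ and all degrees in $[1,d]$, for which every resolution refutation of $\PM(G)$ has size $2^{\Omega(N)}$ and width $\Omega(N)$.
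\end{proposition}

\section{Wallace Tree Multipliers}
\label{sec:upper}

\subsection{Wallace Tree Multiplier Construction}

\paragraph{Two-Operand Adders:}
A ripple-carry adder has one full adder in each column. A carry-lookahead adder (CLA) computes $a_i\oplus b_i$, $a_i\wedge b_i$ and the output $a_i\oplus b_i\oplus c_i$ in each column $i$. It obtains the carries $c_i$ from a balanced $4$-ary tree of constant-size \emph{units}, each responsible for a block of consecutive columns. The \emph{propagate} bit of a block is the conjunction of its bits $a_i\oplus b_i$, and its \emph{generate} bit is the carry that it would emit if none entered. A unit reads these bits for its four sub-blocks, together with the carry into its block. It computes them for the whole block, and computes the carries at the ends of the sub-blocks. In both kinds of adder we also count the gates of a single column as a unit.

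\paragraph{Wallace Tree Multiplier:}
The multiplier for $\mathbf a\mathbf b$ consists of \emph{layers} of \emph{rows}. In layer $0$ the bit $a_i\wedge b_j$ lies in column $i+j$ and row $j-\off(i+j)$. In~\cite{bl} the offset is $\off(c)=\max(0,c-n_a+1)$, where $n_a$ is the length of $\mathbf a$. Our results also hold for the layout $\off\equiv0$. The gates that write row $r$ of layer $0$ form the \emph{node} $(0,r)$.

For $\ell\ge1$, the node $(\ell,J)$ is a row of full adders, one per column, that reads rows $3J,3J+1,3J+2$ of layer $\ell-1$. It writes its sum bits to row $2J$ of layer $\ell$, and its carry bits, one column higher, to row $2J+1$.\footnote{In~\cite{bl} columns are packed toward row $0$, so a carry bit with no sum bit beside it moves to row $2J$. This happens only in columns $\ge n$. It does not affect the upper bound, and those columns are zero in the lower bound.} Missing bits are $0$, adders with no inputs are omitted, and a node with one input row writes only a sum row. After $O(\log n)$ layers just two \emph{final rows} remain. They are written by one node, the \emph{root}, and added by a CLA.

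If the node that writes row $r$ reads row $r'$, then $|r'-\Lambda r|\le2$. Summing a geometric series, we see that row $r$ of layer $\ell$ depends on row $r'$ of a lower layer $\ell'$ only if
\begin{equation}
\label{eq:local}
|r'\Lambda^{\ell'}-r\Lambda^\ell|\le4\Lambda^\ell .
\end{equation}

\subsection{Degree Two Identity Proofs for Wallace Tree Multipliers}

\paragraph{Proof Overview:}
If the outputs differ, then the errors made by the nodes have a nonzero total. Our branching program checks the nodes a few at a time, in a narrow strip of columns that ends at a column $h$. It maintains the property that the total error of the unchecked nodes is far from every multiple of $2^{h+1}$. Checking a node in the strip bounds its error without showing that it is zero, so this distance can shrink. When it becomes small, the program decreases $h$.

\medskip
Fix an identity $L=R$; implied constants in this section may depend on it. For a large constant $C_0$, put
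\[ W=\lceil\log\log n\rceil+C_0,\qquad \Delta=\lceil\log n\rceil+C_0 . \]
Let $\|x\|_h$ be the distance from $x$ to the nearest multiple of $2^{h+1}$. The \emph{word bits} are the input bits and the operand and output bits of all two-operand adders, including the CLAs inside multipliers.

Under an arbitrary assignment, the \emph{defect} $\delta(\nu)$ of a node $\nu$ is the weighted sum of the bits that it writes minus the weighted sum of the bits that it reads. For a node in layer $0$, the second sum means $\sum a_ib_j2^{i+j}$ over the pairs $(i,j)$ in its row. Column $c$ contributes to the defect a multiple of $2^c$ of absolute value at most $3\cdot2^c$. Hence, if the gates of $\nu$ in columns $[h-W,h]$ are correct, then
\begin{equation}
\label{eq:defect}
\|\delta(\nu)\|_h\le3\cdot2^{h-W}.
\end{equation}

\begin{definition}
Let $\pi(\nu)$ be the least row of layer $0$ on which $\nu$ depends, with $\pi(0,r)=r$. Given \emph{pointers} $\lambda\ge0$ and $\mu$, put $h=\lambda+\mu$. A node is \emph{pending} if it is not a root and
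\[ \lambda-\off(h)\le\pi(\nu)\le\mu-\off(h), \]
where the offset is that of its own multiplier. A non-final row is \emph{open} if exactly one of its writer and its reader is pending. Let $D=\sum\pm\delta(\nu)$, summed over the pending nodes, with sign $+$ in $L$ and $-$ in $R$.
\end{definition}

A \emph{step} replaces $(\lambda,\mu)$ by $(\lambda+1,\mu-1)$ or by $(\lambda,\mu-1)$.

\begin{lemma}
\label{lem:open}
There are $O(\log n)$ open rows. A step creates no pending nodes and removes $O(\log n)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:local}, both the writer and the reader of row $r$ of layer $\ell$ have $\pi=r\Lambda^\ell+O(\Lambda^\ell)$. So each end of the interval in the definition accounts for $O(1)$ open rows per layer, and each value of $\pi$ is taken by $O(1)$ nodes per layer. Since $\off(h)-\off(h-1)\in\{0,1\}$, a step just removes one or both ends of the interval.
\end{proof}

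\begin{lemma}
\label{lem:estimate}
Suppose that all two-operand adders are correct and $0\le\lambda\le\mu$. An integer $\tilde D$ with $\|D-\tilde D\|_h\le2^h/32$ can be computed from the pointers, the bits of the open rows in columns $[h-W,h]$, and the word bits within $2\Delta$ columns of a pointer.
\end{lemma}

\begin{proof}
A row whose writer and reader are both pending cancels in $D$. Thus $D$ is a signed sum of the open rows, minus the signed sum $P$ of the terms $a_ib_j2^{i+j}$ in the pending rows of layer $0$. Modulo $2^{h+1}$, we know the open rows up to a total error $O(2^{h-W}\log n)$.

To estimate $P$, write $a^*=\sum_{\lambda\le i\le\mu}a_i2^i$, and let $P^*=\sum\pm a^*b^*$, summed over the multipliers. Consider a pair with $c=i+j\in[h-\Delta,h]$. It occurs in $P$ exactly when $j+\off(h)-\off(c)\in[\lambda,\mu]$. It occurs in $P^*$ exactly when both $j$ and $j+h-c$ lie in $[\lambda,\mu]$. These conditions can differ only if $j$ is within $\Delta$ of a pointer, and then $i$ is within $2\Delta$ of the other pointer. Columns above $h$ vanish modulo $2^{h+1}$, and columns below $h-\Delta$ contribute $O(n2^{h-\Delta})$. So we know $P-P^*$ modulo $2^{h+1}$ up to that error.

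It remains to estimate $P^*$. An adder $\mathbf o=\mathbf a+\mathbf b$ satisfies
\[ o^*\equiv a^*+b^*+(a_\lambda\oplus b_\lambda\oplus o_\lambda)2^\lambda \pmod{2^{\mu+1}}. \]
Every multiplier operand $\mathbf a$ is an affine form in the inputs. Let $\hat a$ be its homogeneous part, evaluated at the truncated inputs $x^*$. By induction on the expression, $a^*-\gamma_a2^\lambda\equiv\hat a\pmod{2^{\mu+1}}$ for an integer $\gamma_a=O(1)$ that we can compute; it collects the carries into column $\lambda$ and the truncated constants. Both sides of this congruence are multiples of $2^\lambda$. Therefore
\[ \sum\pm(a^*-\gamma_a2^\lambda)(b^*-\gamma_b2^\lambda)\equiv\sum\pm\hat a\hat b=0\pmod{2^{h+1}}, \]
where the last equality is the quadratic part of the identity $L=R$. This gives
\[ P^*\equiv\sum\pm\bigl(2^\lambda\gamma_ab^*+2^\lambda\gamma_ba^*-2^{2\lambda}\gamma_a\gamma_b\bigr)\pmod{2^{h+1}}. \]
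The operand bits in columns $[\mu-\Delta,\mu]$ determine the right side up to $O(2^{h-\Delta})$. For large $C_0$ the errors add up to at most $2^h/32$.
\end{proof}

\begin{theorem}
\label{thm:upper}
For every degree two identity $L=R$, the formula $\wall(n)$ has a regular resolution refutation of size $n^{O(\log\log n)}$.
\end{theorem}

\begin{proof}
Give a word bit in column $i$ the \emph{range} $[i-2\Delta,i+2\Delta]$. The range of any other variable of a two-operand adder is the union of the blocks of the units in which it occurs. Ranges are intervals, and each column lies in $O(\log n)$ of them. For each clause of a two-operand adder, some column lies in the ranges of all its variables.

We describe a branching program by saying which variables it \emph{holds}. It queries a variable when it starts to hold it, and it stops as soon as the values that it knows falsify a clause.

\paragraph{Initialization:}
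Query $e_0,e_1,\ldots$ up to the first $e_k=1$; if there is none, output $\bigvee_i e_i$. From now on hold the bits in columns $[k-W,k+1]$ of the two outputs and of all final rows. Also hold, at every moment, each variable whose range contains a pointer. Set $\lambda=0$, and move $\mu$ one column at a time from the highest column down to $k$.

From this point on, also hold the bits of the open rows in columns $[h-W,h+1]$. To \emph{check} a set of nodes is to hold, temporarily, the bits in these columns of all rows that they read or write. Check the roots.

\paragraph{Inductive Step:}
While $\lambda\le\mu$, compute $\tilde D$ by the rule of Lemma~\ref{lem:estimate}. If $\|\tilde D\|_h\ge2^h/4$, the next pointers are $(\lambda+1,\mu-1)$. Otherwise they are $(\lambda,\mu-1)$. Before moving the pointers, check all nodes that are about to stop being pending. This tests their gates in columns $[h-W,h]$. For a node in layer $0$ the operand bits needed for the test are held, as they lie within $2W$ columns of a pointer.

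\paragraph{Correctness:}
Suppose that on some assignment the program finishes without finding a falsified clause. Every column has been visited by a pointer, so all two-operand adders are correct. By the identity, the signed sum of all defects is then the difference of the two outputs. The outputs differ in column $k$ and agree in columns $[k-W,k-1]$, so this sum has $\|\cdot\|_k\ge2^k-2^{k-W}$.

When $(\lambda,\mu)=(0,k)$, a node that is not pending is a root or has $\pi>k-\off(k)$. Roots satisfy~\eqref{eq:defect}, and nodes of the second kind have no bits in columns $\le k$. So at this moment
\begin{equation}
\label{eq:inv}
\|D\|_h\ge2^h/8.
\end{equation}
Assume~\eqref{eq:inv} before a step, and let $D'$ be the new value of $D$. By Lemma~\ref{lem:open} and~\eqref{eq:defect}, $\|D'-D\|_h\le2^h/32$. If the step keeps $h$, then $\|D'\|_h\ge\frac6{32}2^h$. If it decreases $h$, then
\[ \tfrac3{32}2^h\le\|D'\|_h\le\tfrac{10}{32}2^h<2^{h-1}, \]
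and so $\|D'\|_{h-1}=\|D'\|_h\ge2^{h-1}/8$. Thus~\eqref{eq:inv} always holds. But when $\lambda>\mu$ no node is pending and $D=0$, a contradiction.

\paragraph{Size Bound:}
The program is read-once because each variable is held for one interval of time. Indeed, a range contains a pointer exactly when it meets $[\lambda,\mu]$ and is not contained in $(\lambda,\mu)$, and these intervals only shrink. A non-final row is held for one interval of time because the pending set only shrinks. A column is held for one interval of time because $h$ never increases.

A state of the program consists of $O(\log n)$ bits of counters and the values of $O(W\log n+\Delta)$ variables. So there are $2^{O(\log n\log\log n)}$ states, and Proposition~\ref{prop:bp} applies.
\end{proof}

\section{A Lower Bound for Wallace Tree Multiplier Commutativity}
\label{sec:lower}

In this section $L$ and $R$ are the multipliers for $\mathbf{xy}$ and $\mathbf{yx}$.

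\paragraph{Proof Overview:}
We reduce from $\PM(G)$ for a graph with $\Theta(\log\log n)$ edges. Each vertex of $G$ is represented by a \emph{site}, a small part of $L$ that adds its inputs. Each edge gets its own column, in which $m=\Theta(\log n)$ disjoint \emph{lanes} join the sites of its endpoints. A lane carries one Boolean variable and alternates between $L$ and $R$. So many lanes exist because the two trees group the partial products differently. The value of an edge is encoded by the number of its lanes that carry a $1$, so a clause must mention $\Omega(\log n)$ of them to learn anything about it. Each site is hidden among $n^{\Omega(1)}$ decoys, so it is just as costly to look inside a site. Most of the work lies in choosing inputs under which the remaining wires reveal nothing more.

\subsection{Sum Trees}

Extend each multiplier by zero rows, so that there is a node $(\ell,J)$ for every $J\ge0$. Call it \emph{even} or \emph{odd} according to $J$. For $\ell\ge2$:
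\begin{itemize}
\item an even node reads the sum rows of nodes $3J/2$ and $3J/2+1$, and the carry row of $3J/2$;
\item an odd node reads the sum row of node $(3J+1)/2$, and the carry rows of $(3J\pm1)/2$.
\end{itemize}
The \emph{children} of a node are the nodes whose sum rows it reads; the children of $(1,J)$ are its three nodes in layer $0$. This defines the \emph{sum tree}. Siblings are ordered by index.

The leaves below $(\ell,J)$ form its \emph{interval} $[\beta_\ell(J),\beta_\ell(J+1))$, where $\beta_1(J)=3J$ and $\beta_\ell(J)=\beta_{\ell-1}(\lceil3J/2\rceil)$. The numbers $\beta_\ell(J)$ are the \emph{boundaries} of layer $\ell$. Put $u_\ell=2\Lambda^\ell$. We use two facts. The first follows by induction on $\ell$, and the second from the equation $\lceil3J/2\rceil+1=\frac32(J+1)$ for odd $J$.
\begin{itemize}
\item[(F1)] $u_\ell J\le\beta_\ell(J)<u_\ell(J+1)$. Hence intervals in layer $\ell$ are shorter than $2u_\ell$, those of even nodes are longer than $u_{\ell-1}$, and an interval of length $x$ contains at most $x/u_\ell+2$ boundaries.
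\item[(F2)] For $j<\ell$, node $(\ell,J)$ has just one descendant $j$ layers below it if and only if $2^j\mid J+1$.
\end{itemize}

\paragraph{Parameters:}
Let $d$ be as in Proposition~\ref{prop:pm}. Fix a constant integer $b$ such that $B=\Lambda^b$ satisfies $B^{1/200}\ge1000\cdot4^d$. Let $s$ be the largest multiple of $3$ with $B^s\le n^{1/600}$, and let $m$ be the largest multiple of $6$ with $m\le s/(10^4\cdot4^b)$. Let $G$ be the graph of Proposition~\ref{prop:pm} for $N=\lfloor\log(m/6)/d\rfloor$. Call its larger side $V_+$ and its smaller side $V_-$, and let $w$ be its number of edges. Then
\[ s,m=\Theta(\log n),\qquad N,w=\Theta(\log\log n),\qquad 2^w\le m/6. \]
Put $T_0=2bs$ and $T=T_0+w+\lceil\log s\rceil\le3bs$. Give the edges $e$ distinct numbers $c_e\in[T_0,T_0+w)$, which we call \emph{active}. Let $\ell_3$ be the largest integer with $u_{\ell_3}\le nB^{-s/200}$, and put
\[ \ell_2=\ell_3-bs-T,\qquad \ell_1=\ell_2-6T,\qquad \ell_0=\ell_1-T-1. \]
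Then $u_{\ell_0}\ge nB^{-27s}\ge n^{0.95}$.

We will work in the columns just above a column $k\le n/3$. A partial product in column $k$ that lies in row $p$ of $L$ lies in row $k-p$ of $R$. We give both of these rows the \emph{position} $p$, and compare the intervals and boundaries of the two trees by position. We first choose $k$ so that the trees are far from aligned.

\begin{definition}
Fix an active $c$. For $0\le i\le s$, \emph{level} $i$ is layer $\ell_2+c+bi$, and $U_i=u_{\ell_2+c+bi}=B^iU_0$. For $i\ge1$, the \emph{landmarks} of level $i$ are its boundaries and the multiples of $2^bU_{i-1}$. A real number $p\in[0,n]$ is \emph{pinned} at level $i$ if it is within $30U_{i-1}$ of a landmark of that level. It is \emph{special} if it is pinned at $0.55s$ or more of the levels $1,\ldots,s$.
\end{definition}

\begin{lemma}
\label{lem:k}
There is an integer $k\in[n/4,n/3]$ such that:
\begin{itemize}
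\item[(i)] the positions in $[0,k]$ of the layer-$\ell_0$ boundaries of $L$ and $R$ are pairwise at least $\sqrt n$ apart;
\item[(ii)] for each active $c$, there is no $p$ such that $p$ and $k-p$ are both special.
\end{itemize}
\end{lemma}

\begin{proof}
The nodes $(\ell_0,J)$ relevant to (i) have $J\le n^{0.05}$. By (F2), each is even or has an even descendant at most $\log(J+1)$ layers below it. By (F1), its interval is longer than $u_{\ell_0}/(2J+2)>\sqrt n$. This handles two boundaries of the same tree. There are $O(n^{0.1})$ pairs of boundaries from different trees, and each excludes $O(\sqrt n)$ values of $k$.

For (ii), fix $c$ and cover $[0,n]$ by intervals of length $U_s$. Since $T-c=O(\log s)$, at most $B^{s/100}$ are needed. Fix the set of pinned levels, and refine the cover one level at a time. An interval of length $U_i$ is covered by $\lceil B\rceil$ intervals of length $U_{i-1}$. At most $7$ landmarks of level $i$ lie within $30U_{i-1}$ of it, so its pinned points are covered by $420$ such intervals. The special numbers are therefore covered by at most
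\[ 2^s\cdot B^{s/100}\cdot420^sB^{0.45s}\le B^{0.47s} \]
intervals of length $U_0$. At most $B^{0.94s}(2U_0+1)\le3B^{-0.06s}n$ integers are sums of two special numbers. Over all $w$ choices of $c$, this excludes $o(n)$ values of $k$.
\end{proof}

We fix such a $k$.

\subsection{Lanes}

Fix an active $c$. In this subsection a \emph{vertex} is a node of either tree at one of the levels $0,\ldots,s$. The \emph{successors} of a vertex are its descendants one level down.

\begin{definition}
Working down from level $s$, declare the first successor of a vertex $X$ to be \emph{reserved} if $X$ is reserved, or $X$ has only one successor, or the level of $X$ is divisible by $3$.

Take two unreserved vertices at the same level $i<s$, one from each tree. The intersection of their intervals is a \emph{tile} of level $i$ if it has length at least $U_i/10$ and lies in $[k/3,2k/3]$.

Let $\mathcal A_+$ and $\mathcal A_-$ be disjoint sets of \emph{terminals}, each consisting of $s$ even vertices of $L$ at level $s$ with intervals in $[k/3,2k/3]$. The graph $\Gamma$ consists of the terminals and the unreserved vertices below level $s$. Each of its vertices is joined to its successors in $\Gamma$, and the two vertices of each level-$0$ tile are joined to each other.
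\end{definition}

\begin{lemma}
\label{lem:tile}
For $i<s$, every subinterval of $[k/3,2k/3]$ of length $25U_i$ contains a tile of level $i$.
\end{lemma}

\begin{proof}
The level-$i$ boundaries of the two trees cut it into at most $55$ parts. The two end parts have total length less than $4U_i$, and the parts shorter than $U_i/10$ have total length less than $6U_i$. The interval of a reserved vertex has a level-$(i+1)$ boundary as an endpoint. So at most three reserved vertices of each tree meet our subinterval, and they cover less than $12U_i$. Some part remains, and it is a tile.
\end{proof}

\begin{lemma}
\label{lem:lanes}
There are $m$ vertex-disjoint paths in $\Gamma$ from $\mathcal A_+$ to $\mathcal A_-$, called \emph{lanes}, that contain terminals only at their ends and have the following property: every vertex above level $0$ that is on no lane has a successor that is on no lane.
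\end{lemma}

\begin{proof}
Contract each edge of $\Gamma$ that joins a vertex at a level not divisible by $3$ to one of its successors. Each contracted piece is a tree with at most $1+2^b+4^b$ vertices, and each terminal is a piece by itself.

Suppose that the contracted graph has $m$ disjoint paths from $\mathcal A_+$ to $\mathcal A_-$. We may assume that they contain terminals only at their ends. Lift them to paths in $\Gamma$, and let $X$ be a vertex above level $0$ on none of them. If $X$ has a reserved successor, that successor is on no lane. Otherwise $X$ has at least two successors, all in the same piece as $X$. At most one lane meets this piece. It does so in a tree path that avoids $X$, and hence contains at most one successor of $X$. So the lifted paths are as required.

If there are no such paths, then by Menger's theorem fewer than $m$ pieces separate $\mathcal A_+$ from $\mathcal A_-$. Let $S$ be their union, so $|S|\le s/5000$, and let $\sigma_i$ be the number of vertices of $S$ at level $i$. Color a vertex of $\Gamma-S$ red if it is connected to $\mathcal A_+\setminus S$ in $\Gamma-S$, and blue otherwise.

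Call a tile \emph{broken} if one of its two vertices is in $S$, or if it has level $i>0$ and all level-$(i-1)$ tiles inside it are broken. Let $f_i$ count the broken tiles of level $i$, with $f_{-1}=0$. Tiles of one level are disjoint, and a vertex belongs to at most $20$ tiles. By Lemma~\ref{lem:tile}, a tile above level $0$ contains at least two tiles of the level below. Thus $f_i\le20\sigma_i+f_{i-1}/2$, and
\begin{equation}
\label{eq:broken}
\sum_i(\sigma_i+f_i)\le41|S|\le s/100 .
\end{equation}
By induction on the level, the two vertices of an unbroken tile are connected in $\Gamma-S$. So an unbroken tile has a color, which it shares with the unbroken tiles inside it one level down.

By (F1) and Lemma~\ref{lem:tile}, the interval of every terminal contains a tile of level $s-1$. By~\eqref{eq:broken}, each of $\mathcal A_+$ and $\mathcal A_-$ has a terminal outside $S$ for which this tile is unbroken. So level $s-1$ has unbroken tiles of both colors. Descending through the levels, we obtain intervals $H_{s-1}\supseteq\cdots\supseteq H_0$ such that $H_i$ is the convex hull of two consecutive unbroken level-$i$ tiles of different colors. Take $p\in H_0$. We show that $p$ is special. The same argument in $R$ shows that $k-p$ is special, which contradicts Lemma~\ref{lem:k}.

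Call a level $i\in[1,s-1]$ \emph{loose} if $\sigma_i=f_{i-1}=0$ and $p$ is not pinned at level $i$. At a loose level, $H_{i-1}$ has length at most $29U_{i-1}$ by Lemma~\ref{lem:tile}, so it lies in the interval of a single level-$i$ vertex $X$ of $L$. This vertex is not in $S$ and has successors of both colors. It must therefore be reserved. Hence $p$ is within $2U_i$ of a boundary of level $i+1$, and is pinned at that level.

Suppose also that $3\nmid i+1$. Then $i+2\le s$, and the level-$(i+1)$ vertex above $X$ is reserved or has only one successor. In the first case $p$ is within $2U_{i+1}$ of a boundary of level $i+2$. In the second case, by (F1) and (F2), it is within $U_{i+1}$ of a multiple of $2^bU_{i+1}$. In both cases $p$ is pinned at level $i+2$.

So consecutive loose levels differ by at least $2$, and they cannot differ by exactly $2$ twice in a row. Any five consecutive levels therefore include at most two loose ones. By~\eqref{eq:broken}, the number of levels at which $p$ is not pinned is at most $2\lceil s/5\rceil+s/100+1\le0.45s$, as required.
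\end{proof}

\subsection{Sparse Inputs}

An \emph{atom} is a subinterval of $[k/5,4k/5]$ between two consecutive positions of layer-$\ell_0$ boundaries, taken from either tree. There are $O(n^{0.05})$ atoms, each of length at least $\sqrt n$. By Lemma~\ref{lem:k}(i), two adjacent atoms lie below a common layer-$\ell_0$ node in one of the trees.

Let $g=\lceil\log^2n\rceil$. For each atom and each $c\in[0,T]$ choose a \emph{slot} $(p,c)$, where $p$ is a multiple of $g$ in the atom at distance more than $T$ from its ends. Choose them so that the differences $p'-p$, over ordered pairs of distinct slots, are nonzero and distinct. The usual greedy construction of a Sidon set achieves this: there are at most $n^{0.06}$ slots, so each choice has $O(n^{0.18})$ forbidden values.

For each slot set $y_p=1$, and call $x_{k+c-p}$ the \emph{value} of the slot. Set all other inputs to $0$. The value of a slot appears as a partial product in column $k+c$. It lies in row $p$ of $L$ and row $k+c-p$ of $R$, and both rows have positions in its atom. These products have total value much less than $2^{k+g/2}$, so they and their carries stay in the \emph{band} of columns $[k,k+g/2]$.

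Every other nonzero partial product comes from two distinct slots $(p,c)$ and $(p',c')$, and lies in column $k+c+p'-p$. These \emph{stray} columns are at distance at least $g/2$ from each other and from the band. Each holds one bit, which travels along sum wires and creates no carry. All the columns used are below $n$.

From now on, ``column $c$'' means column $k+c$, and we divide weights by $2^k$. No carry enters column $0$. The next lemma lets us feed different constants to the two trees.

\begin{lemma}
\label{lem:targets}
Let $X\subseteq[k/4,3k/4]$ be an interval. Give each layer-$\ell_1$ node of $L$ and $R$ a \emph{target} in $[0,2^{T+1})$, equal to $0$ unless the interval of the node meets $X$. Suppose that the targets of $L$ and those of $R$ have the same sum modulo $2^{T+1}$. Then the slots can be given Boolean values, equal to $0$ beyond distance $O(Tu_{\ell_1})$ from $X$, so that in columns $[0,T]$ of layer $\ell_1$ every sum row equals its target and every carry row is zero.
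\end{lemma}

\begin{proof}
We set the slots of columns $c=0,\ldots,T$ in turn. In column $c$ we prescribe the sum bits of layer $\ell_0+c$: the first descendant of each layer-$\ell_1$ node is to output bit $c$ of its target, and all other nodes are to output $0$. If these prescriptions are met, then by induction on $c$ no adder of column $c$ in layers $(\ell_0+c,\ell_1]$ receives or emits a nonzero carry. The conclusion follows.

The column-$c$ sum bit of a node is the parity of the column-$c$ slots in its interval and the column-$c$ carry bits entering its subtree. The carry bits are fixed by the earlier columns. So each node of layer $\ell_0+c$ imposes one parity equation on the slots in its interval. By~\eqref{eq:local}, the right side is $0$ unless the node is within $O(u_{\ell_1})$ of $X$ or of a slot already set to $1$. Take a shortest run of consecutive atoms that covers the intervals of all these nodes, and set the column-$c$ slots outside it to $0$. The run grows by $O(u_{\ell_1})$ per column.

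Regard each slot of the run as an edge joining its two layer-$(\ell_0+c)$ ancestors, one in each tree. The slots of adjacent atoms share an endpoint, so this graph is connected. Using a spanning tree, we can satisfy all the equations but one. Now layer $\ell_0+c$ has the same total value in the band in both trees. Modulo $2^{c+1}$, each total is the sum of the targets of that tree, except that a failure of the last equation would change one total by $2^c$. Since the target sums agree, the last equation holds as well.
\end{proof}

A \emph{$t$-cell} of layer $\ell$ with \emph{index} $q$ consists of the rows $[q3^t,(q+1)3^t)$ of that layer, together with the rows $[q2^i3^{t-i},(q+1)2^i3^{t-i})$ of layer $\ell+i$ for $1\le i\le t$. During these $t$ layers it exchanges no wires with the rest of the tree.

\begin{lemma}
\label{lem:cell}
Consider columns $[0,c_1)$ of a $t$-cell. Suppose that in its lowest layer all nonzero bits lie in the first $M$ rows and in columns $\ge c_0$, and have total value less than $2^{c_1}$. If $t\ge\lceil\log_\Lambda M\rceil+c_1-c_0$, then in its highest layer the first row holds this total and the other rows are zero. No carry enters column $c_1$ within the cell.
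\end{lemma}

\begin{proof}
The last claim follows from the bound on the total. One layer replaces $M$ by $\lceil2M/3\rceil\le2+\frac23(M-2)$. So after $\lceil\log_\Lambda M\rceil$ layers only the first two rows can be nonzero. After $i$ further layers the second row is zero below column $c_0+i$.
\end{proof}

\subsection{Embedding the Graph}

\begin{definition}
Let $t=\lceil\log_\Lambda4s\rceil+T-T_0=O(\log s)$ and $Q=4^{ds}$. Give each vertex $v$ of $G$ its own $Q$ \emph{sites}, which are $t$-cells of layer $\ell_3$ of $L$ whose nodes have intervals in $[k/3,2k/3]$. There are $\Omega(B^{s/200}/3^t)$ such cells, which is enough. The first $4s$ rows of a site in layer $\ell_3$ include the sum rows of exactly $s$ even nodes, its \emph{port nodes}. Its \emph{ports} are the bits of these $s$ rows in the columns $c_e$ with $e\ni v$.
\end{definition}

We introduce Boolean variables $z_{e,i}$ for each edge $e$ of $G$ and $1\le i\le m$.

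\begin{lemma}
\label{lem:embed}
Choose one \emph{live} site for each vertex of $G$, and Boolean values for the ports of all other sites. The slots can be set to constants and literals in the variables $z_{e,i}$ so that the following hold in the band when $L$ and $R$ are evaluated.
\begin{itemize}
\item[(a)] Every wire in layers $\le\ell_3$ computes a constant or a literal.
\item[(b)] For each edge $e$, in column $c_e$, some $m$ ports of the live site of its endpoint in $V_+$ carry $z_{e,1},\ldots,z_{e,m}$, and some $m$ ports of the live site of its endpoint in $V_-$ carry their negations. All other wires in layer $\ell_3$ of $L$ and $R$ are constant.
\item[(c)] The ports of the other sites have the chosen values. All remaining bits of sites in columns $[0,T)$ of layer $\ell_3$ are $0$.
\end{itemize}
\end{lemma}

\begin{proof}
We route the variables, then construct the desired wire values from the top down, and then find inputs that produce them.

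\paragraph{Routes:}
Fix an edge $e$ and use the levels for $c=c_e$. Every even node above layer $1$ has an even child. Follow even children from the port nodes of the two live sites down to level $s$. Take the resulting vertices as terminals and apply Lemma~\ref{lem:lanes}.

Each level-$0$ tile used by a lane has length at least $100u_{\ell_2}$. By (F1) it contains an interval of length $u_{\ell_2}/4$ with no layer-$\ell_2$ boundary of either tree. A $2T$-cell of layer $\ell_1$ spans $O(9^Tu_{\ell_1})$ positions, while $u_{\ell_2}>11^Tu_{\ell_1}$. So we can choose such a cell of $L$ inside the tile, at distance more than $2u_{\ell_1}$ from all layer-$\ell_2$ boundaries, with index congruent to $c$ modulo $T$. These \emph{foot cells} are all distinct, even for different edges.

Let $(\ell_1,J)$ be the first node whose sum row lies in a foot cell. Choose a column-$c$ slot below $(\ell_1,J+T^2)$ as the \emph{foot} of the tile. Call the nodes $J$ and $J+2T^2$ its \emph{flanks}, and the positions between their intervals its \emph{gap}.

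The $i$-th lane for $e$ starts and ends in $L$, so it has an even number of feet $F_1,\ldots,F_{2r}$, listed from its $V_+$ end. Give $F_j$ the value $z_{e,i}$ for odd $j$ and $\bar z_{e,i}$ for even $j$. The \emph{routes} of the lane are the following paths in the sum trees: the paths in $L$ from $F_1$ and $F_{2r}$ up to their port nodes, and the path from $F_j$ to $F_{j+1}$ for each $j<2r$, taken in $R$ for odd $j$ and in $L$ for even $j$. The highest node of a route between two feet is its \emph{apex}. It is an even node above layer $\ell_1$.

The \emph{body} of a level-$i$ vertex consists of the vertex and its descendants above level $i-1$, or all its descendants if $i=0$. Up to level $s$, a route stays in the bodies of the vertices of the corresponding part of its lane. So the routes for $e$ are node-disjoint. Each apex lies in the body of the highest vertex of its part, which has level less than $s$.

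\paragraph{The Model:}
We now give values to all wires of the two extended trees in layers $[\ell_1,\ell_3]$ and columns $[0,T)$, so that the gates between these layers are correct for every $z$. We call this assignment the \emph{model}.

The adder in layer $\ell$ and column $c$ lies on \emph{diagonal} $j=\ell-c-\ell_2$. Carry wires join adders on the same diagonal. The \emph{type} of diagonal $j$ is $\lceil j/b\rceil\bmod2$ if $1\le j\le bs$, and $0$ otherwise. On diagonals of type $0$ let all carries be $0$. On a diagonal $j$ of type $1$, let the adder of node $(\ell,J)$ in column $c$ emit the carry
\[
\begin{cases}
0 & \text{if } c<2j-2,\\
1-(J\bmod2) & \text{if } c=2j-2,\\
1 & \text{if } c\ge2j-1.
\end{cases}
\]
Call the adders of such a diagonal in columns $2j-2$ and $2j-1$ \emph{starting}, and all other adders \emph{steady}. All carry inputs of a steady adder equal its carry output $\kappa$. It can therefore produce any required sum bit: we \emph{pass} that bit to one child, and require the other child, if there is one, to output $\kappa$.

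In layer $\ell_3$, give each port at the end of a route the literal of its foot. Give the ports of non-live sites their chosen values, and set all other sum bits to $0$. The carry rows of this layer are zero in columns $[0,T)$. We now define the sum bits downward in each column.

In a column that is not active, every steady adder passes its bit to its first child. Suppose that the column has starting adders. They all lie in one layer above $\ell_2$, and all carries above them in this column are $0$, so their required sum bits are $0$. In column $2j-2$ their carry inputs are $0$. There we give each even adder two sum inputs equal to $1$, and each odd adder the sum input $0$. In column $2j-1$ an odd adder has exactly one carry input equal to $1$, and an even adder has at most one. So we can choose the sum inputs of each adder to make its total $2$. In both columns the outputs are as required.

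In an active column all adders are steady, since $c\ge T_0$. The adders in the body of a level-$i$ vertex have $\kappa=i\bmod2$. The two children of an apex are required to output the literals of their feet. Every other node passes its bit according to the first of these rules that applies.
\begin{enumerate}
\item A node on a route passes it along the route.
\item In a body that contains an apex, the ancestors of the apex pass it toward the apex.
\item For each vertex above level $0$ that is on no lane, fix a successor that is on no lane, using Lemma~\ref{lem:lanes}. In the body of the vertex, the ancestors of this successor pass the bit toward it.
\item Any other node passes it to its first child.
\end{enumerate}
Only the apexes need to be verified. Suppose that an apex lies in the body of a level-$i$ vertex $X$, and let $\kappa=i\bmod2$. Its inputs are a literal, the negation of that literal, and $\kappa$. So its carry is $\kappa$ and its sum bit is $1-\kappa$. By rule~2, its required sum bit is that of $X$. Let $Y$ be the vertex one level above $X$. Carries in the body of $Y$ equal $1-\kappa$. Hence every successor of $Y$ is required to output $1-\kappa$, except possibly those joined to the body of $Y$ by a route and the one fixed in rule~3. The vertex $X$ is neither of these, because it is the highest vertex of a part of a lane. So the apex is correct.

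In layers $\le\ell_2$ all carries of the model are $0$, and a bit passed toward an apex goes no further than that apex. So a constant $1$ in layer $\ell_1$ has been passed along first children all the way from layer $\ell_2$. The interval of its node then has a layer-$\ell_2$ boundary as an endpoint. Consequently, over the positions of a foot cell, the only nonzero bit of the model in layer $\ell_1$ of either tree is the literal of the foot.

\paragraph{The Inputs:}
Removing the gaps from $[k/4,3k/4]$ leaves a sequence of \emph{segments}. Give each layer-$\ell_1$ node that meets a segment its constant sum row in the model as a target. We balance the segments from left to right. For a segment followed by a gap, give the left flank of the gap the target $\gamma\in[0,2^T)$ that makes the two target sums of the segment agree modulo $2^T$. Give the right flank the target $(-\gamma)\bmod2^T$. Balance the last segment modulo $2^T$ by changing the target of the node of $L$ at position $3k/4$. Finally, add $2^T$ if necessary to one target of $R$ in each segment, so that its sums agree modulo $2^{T+1}$.

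Apply Lemma~\ref{lem:targets} to each segment and give the feet their literals. Each foot is at distance $\Omega(T^2u_{\ell_1})$ from the ends of its gap. By~\eqref{eq:local}, up to layer $\ell_1$ the slots used for different segments and feet do not interact. Each literal travels alone along sum wires, and all targets are attained.

In columns $[0,T]$ of layer $\ell_1$, a foot cell holds its literal and its two flank targets, all in its first $4T^2+2$ rows. The flank targets add up to $0$ or $2^T$. By Lemma~\ref{lem:cell}, the highest layer of the cell agrees with the model below column $T$ and is constant in column $T$, and no carry enters column $T+1$ within the cell. In columns $[0,T]$ the wires of the cell depend on only one variable.

Now take any other wire in layers $[\ell_1,\ell_3]$ that is produced in a column below $T$. If it depends on a foot or belongs to a site, then by~\eqref{eq:local} it depends only on layer-$\ell_1$ nodes with positions in $[0.3k,0.7k]$. It therefore agrees with the model. Otherwise it is constant. In particular, all carries into column $T$ outside the foot cells are constant. So column $T$ is constant outside the foot cells, and the higher columns of the band are constant everywhere. This proves (a), (b) and (c).
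\end{proof}

\subsection{The Size Lower Bound}

\begin{theorem}
\label{thm:lower}
Every resolution refutation of $\comm(n)$ has size $n^{\Omega(\log\log n)}$.
\end{theorem}

\begin{proof}
Independently for each vertex of $G$, choose its live site uniformly at random. Give the ports of its other sites, the \emph{decoys}, independent uniform values. Set the inputs by Lemma~\ref{lem:embed}.

\paragraph{The Substitution:}
The \emph{inner wires} of a site are its wires in columns $[0,T)$, excluding its highest layer. Each is a fixed function of the ports of that site, whether or not the site is live. The ports have total value less than $s2^{T_0+w}\le2^T$. By Lemma~\ref{lem:cell}, the site outputs this total in its first row and zero in its other rows, and it sends no carry into column $T$.

Let $\omega=2^{T_0+w-1}$. For $v\in V_\pm$, replace columns $[0,T)$ of the first output row of the live site of $v$ by the constant
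\[ \theta_v=\frac m2\sum_{e\ni v}2^{c_e}\pm\omega, \]
which lies in $[0,2^T)$. Evaluate all other gates correctly, using these constants. Every variable of $\comm(n)$ becomes a function of $z$.

Apart from the inner wires of live sites, every variable becomes a constant or a literal. Up to layer $\ell_3$ this is Lemma~\ref{lem:embed}, and above that layer the rest of the band is constant. A stray column holds one bit and is surrounded by empty columns. So in the final CLAs all generate bits and carries are constant, as is the propagate bit of every block of two or more columns. The two outputs agree in the stray columns, so all $e_i$ are constant.

The true totals of the live sites add up to $m\sum_e2^{c_e}$, since each variable occurs once with each sign. The constants $\theta_v$ add up to $m\sum_e2^{c_e}+\omega$, since $|V_+|=|V_-|+1$. Hence the two outputs differ, and $\bigvee_i e_i$ becomes true. Every clause of $\comm(n)$ is thus either true for all $z$, or belongs to a gate whose output was replaced. In the second case it is true whenever the corresponding live site has total $\theta_v$.

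\paragraph{Eliminating Clauses:}
For each edge, divide its $m$ variables into fixed groups of six. Independently in each group, choose a uniform variable and \emph{fix} it to a uniform value. Let $\varepsilon>0$ be a small constant, and let $C$ be any clause. Call $C$ \emph{eliminated} if one of its literals becomes true through the decoy values or the fixed variables.

Say that $C$ \emph{watches} a site if it has a literal on an inner wire of the site that is true for some setting of the ports. A site has at most $ds$ ports, so a watched decoy eliminates $C$ with probability at least $2^{-ds}$. Suppose that $C$ watches $a$ sites of $v$. The probability that it watches the live site of $v$ and is not eliminated by a decoy of $v$ is at most
\[ \frac aQ\,(1-2^{-ds})^{a-1}\le\frac{2^{ds}}Q=2^{-ds}. \]
These events are independent for different $v$. So the probability that $C$ watches at least $\varepsilon N$ live sites and is not eliminated is at most $2^{2N+1}2^{-\varepsilon Nds}$.

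Say that $C$ \emph{reads} $z_{e,i}$ if one of its literals, other than those on inner wires of live sites, becomes $z_{e,i}$ or $\bar z_{e,i}$. Call $e$ \emph{heavy} for $C$ if $C$ reads more than $m/6$ of its variables. If at least $\varepsilon N$ edges are heavy, then at least $\varepsilon Nm/36$ groups contain a variable that is read. Given the substitution, each of these groups independently eliminates $C$ with probability at least $1/12$. So $C$ escapes elimination with probability at most $(11/12)^{\varepsilon Nm/36}$.

Both bounds are $2^{-\Omega(mN)}$. Suppose that some refutation has size less than $2^{\varepsilon'mN}$, where $\varepsilon'>0$ is a constant that is small in terms of $\varepsilon$. By a union bound, we can fix all random choices so that each of its clauses either is eliminated, or watches fewer than $\varepsilon N$ live sites and has fewer than $\varepsilon N$ heavy edges.

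\paragraph{A Narrow Refutation:}
Say that $z$ \emph{encodes} an assignment $\zeta$ to the edges of $G$ if it respects the fixed variables and
\[ \sum_iz_{e,i}=\frac m2+\zeta_e\,\frac{\omega}{2^{c_e}}\qquad\text{for every edge } e. \]
The right side is an integer in $[m/2,2m/3]$, because $2^w\le m/6$. Any assignment to at most $m/3$ of the variables of $e$ therefore extends to a solution of this equation, for either value of $\zeta_e$. Only $m/6$ of them are fixed, so every $\zeta$ has an encoding.

For a clause $C$ of the refutation, let $\psi_C(\zeta)$ say that every encoding of $\zeta$ satisfies $C$. If $C$ is eliminated, then $\psi_C$ is always true. Otherwise $\psi_C$ depends only on the heavy edges and on the edges at vertices whose live site $C$ watches. To see this, let $z$ encode $\zeta$ and falsify $C$, and let $e$ be any other edge. At most $m/3$ variables of $e$ are read or fixed. By changing only its remaining variables, we obtain an encoding of $\zeta$ with $\zeta_e$ flipped. Literals of $C$ on inner wires of unwatched sites are always false, and its other literals keep their values. So $C$ is still falsified. Each $\psi_C$ thus depends on at most $(d+1)\varepsilon N$ edges.

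If $z$ encodes $\zeta$, then the live site of $v\in V_\pm$ has total
\[ \frac m2\sum_{e\ni v}2^{c_e}\pm\omega\sum_{e\ni v}\zeta_e . \]
This equals $\theta_v$ when $\sum_{e\ni v}\zeta_e=1$. So for an initial clause $C$, the condition $\psi_C$ follows from the clauses of $\PM(G)$ at one vertex. If $C$ is a resolvent of $C'$ and $C''$, then $\psi_C$ follows from $\psi_{C'}\wedge\psi_{C''}$. For the empty clause, $\psi_C$ is always false.

Write each $\psi_C$ as a CNF in the edges on which it depends. By the implicational completeness of resolution, each of the implications above can be simulated using only the variables that occur in it. This gives a refutation of $\PM(G)$ of width at most $3(d+1)\varepsilon N+d$, which contradicts Proposition~\ref{prop:pm} for small $\varepsilon$. Hence every refutation of $\comm(n)$ has size $2^{\Omega(mN)}=2^{\Omega(\log n\log\log n)}$.
\end{proof}

\section{Discussion}

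By Theorems~\ref{thm:upper} and~\ref{thm:lower}, the shortest proofs of Wallace tree commutativity have size $n^{\Theta(\log\log n)}$ in both regular and general resolution, and no degree two identity is more than polynomially harder. In particular, no solver whose runs translate efficiently into resolution can verify this commutativity in polynomial time. The lower bound uses only columns below $n$, so it also applies to multiplication modulo $2^n$. Its constants are very small, however, and it says nothing about solver performance at practical bit-widths.

We have not determined the complexity of each individual identity. Our lanes rely on the two sum trees being out of alignment. In $x(y+z)=xy+xz$ the three trees are aligned, and we do not know whether this identity has polynomial size resolution proofs for Wallace tree multipliers.

\end{document}
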